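\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\md}{\textrm{\upshape mod }}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ph}{\varphi}

\begin{document}
\title[The error term for Goldbach representations]
{The size of the error term for Goldbach representations in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the error term of Bhowmik, Halupczok, Matsumoto and Suzuki for the average number of Goldbach representations in progressions modulo $q$ by the factor $(\log 3q)/\ph(q)$. Given the Generalized Riemann Hypothesis, a formally verified proof of which was recently released, the new bound is best possible for every $q$, and we find the exact constant in its mean square form. We also obtain an omega result, uniform in $q$, for every pair of reduced classes. No conjecture on the distinctness or linear independence of zeros is used.
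\end{abstract}
\maketitle

\section{Introduction and Results}

The binary Goldbach problem becomes tractable once the number of representations is averaged, and the error in the average is governed by zeros of $L$-functions. For unrestricted primes, Fujii \cite{Fuj} obtained the error term $O(x^{3/2})$ on the Riemann Hypothesis. R\"uppel \cite{Rup} and Suzuki \cite{Suz} then placed the two summands in residue classes. For $(ab,q)=1$ we write
\[
S(x;q,a,b)=\sum_{\substack{\ell+m\le x\\ \ell\equiv a,\ m\equiv b\,(\md q)}}\Lambda(\ell)\Lambda(m)
=\frac{x^2}{2\ph(q)^2}+E(x;q,a,b).
\]
Let $B_q$ be the supremum of the real parts of the zeros of the Dirichlet $L$-functions modulo $q$. By GRH we mean the assertion $B_q=1/2$ for the modulus under consideration. We put
\[
\LL=\log 3q .
\]
Implicit constants are absolute unless a subscript shows otherwise.

Bhowmik, Halupczok, Matsumoto and Suzuki \cite[Theorem 1]{BHMS} proved that
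\begin{equation}\label{old}
E(x;q,a,b)\ll x^{1+B_q}\qquad(x\ge2).
\end{equation}
They also gave a partial converse. It assumes that $\chi(a)+\chi(b)\ne0$ for all $\chi\ (\md q)$, together with the Distinct Zero Conjecture (DZC) that different $L$-functions modulo $q$ share no non-trivial zero other than $1/2$. A bound $E\ll_{q,\varepsilon}x^{1+d+\varepsilon}$ with $1/2\le d<1$ then forces $B_q\le d$ or $B_q=1$. The second alternative is excluded when $a=b$ (see also \cite{BR}).

In November 2026 Alp\"oge, working with Claude, released a proof of GRH for all moduli, formalized in Lean; see the account by Banks \cite[Theorem 1.1]{Banks}. As this is very recent, we keep $B_q$ in our main upper bounds and name GRH as a hypothesis wherever we use it. Granting that theorem, all the results below are unconditional, and the conclusion of the above converse holds automatically. The best available estimate then comes from the explicit formulas of Suzuki \cite{Suz} and Nguyen \cite[Corollary 1.5]{Ng}, which give
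\begin{equation}\label{known}
E(x;q,a,b)\ll \frac{x^{3/2}\LL}{\ph(q)}+x(\log x)(\log qx)^2 .
\end{equation}
We show that the second term can essentially be removed and that the first cannot be reduced. Let
\[
M(q,a,b)=\limsup_{x\to\infty}\frac{|E(x;q,a,b)|}{x^{3/2}}\in[0,\infty].
\]

\begin{thm}\label{main}
Let $q\ge1$.
\begin{enumerate}
\item For $(ab,q)=1$ and $x\ge2$ we have
\[
E(x;q,a,b)\ll \frac{x^{1+B_q}\LL}{\ph(q)}+(\log x)^2 .
\]
\item We have $M(q,1,1)\gg \LL/\ph(q)$.
\end{enumerate}
In particular, on {\upshape GRH},
\[
\max_{(ab,q)=1}\ \sup_{x\ge 2q}\frac{|E(x;q,a,b)|}{x^{3/2}}\asymp\frac{\log 3q}{\ph(q)} .
\]
\end{thm}

\begin{rem}
Part (1) contains \eqref{old}. On GRH it gives $S\sim x^2/2\ph(q)^2$ whenever $\ph(q)=o(x^{1/2}/\log x)$, whereas \eqref{known} requires $\ph(q)=o(x^{1/2}/(\log x)^{3/2})$. The new range corresponds to the order $(\ph(q)\log q)^2$ of the GRH bound for the least prime in a progression \cite{LLS}.
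\end{rem}

Part (1) comes from a stronger statement: at any given $x$, only a few classes can be responsible for a large error.

\begin{thm}\label{few}
Let $q\ge1$, $x\ge2$ and $K\ge1$. There is a set of fewer than $K$ reduced classes modulo $q$ such that, for all reduced $a,b$ outside this set,
\[
E(x;q,a,b)\ll\frac{x^{1+B_q}\LL}{K^{1/2}\ph(q)}+\frac{x^{2B_q}\LL^2}{K}.
\]
If $x\ge q^{1+\delta}$ with $\delta>0$, then the last term may be omitted, the constant now depending on $\delta$, and
\begin{equation}\label{pairs}
\sum_{\substack{a,b\,(\md q)\\(ab,q)=1}}E(x;q,a,b)^2\ll_\delta\frac{x^{2+2B_q}\LL^2}{\ph(q)} .
\end{equation}
\end{thm}

On GRH the asymptotic formula therefore holds for all $a,b$ outside $o(\ph(q))$ classes as soon as $\ph(q)\LL^2=o(x)$. This is an analogue of Tur\'an's theorem \cite{Tur} for primes, with no loss of powers of $\log x$.

Next we turn to lower bounds for individual pairs. These take the place of the converse in \cite{BHMS}, and they need neither DZC nor a condition on $\chi(a)+\chi(b)$.

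\begin{thm}\label{omega}
Assume {\upshape GRH} and let $(ab,q)=1$.
\begin{enumerate}
\item Let $\nu\in\{0,1,2\}$ count how many of $a,b$ are $\equiv1\ (\md q)$. Then
\[
\frac{2\nu}{3\sqrt3}+O(\LL^{-1/2})\le\frac{\ph(q)}{\LL}M(q,a,b)\le\kappa+O(\LL^{-1/2}),
\]
where
\[
\kappa=\frac1\pi\int_{-\infty}^{\infty}\frac{dt}{\sqrt{(t^2+1/4)(t^2+9/4)}}=1.073\ldots.
\]
\item For all $a,b$ we have $M(q,a,b)\gg\ph(q)^{-3/2}(\log\LL)^{1/2}$. For any $\varepsilon>0$, and all $a,b$ outside a set of at most $q^\varepsilon$ classes, we have $M(q,a,b)\gg_\varepsilon\ph(q)^{-3/2}\LL^{1/2}$.
\end{enumerate}
\end{thm}

For $a=b=1$ the two constants in (1) are $0.769\ldots$ and $1.073\ldots$. In mean square this gap closes.

\begin{thm}\label{window}
Assume {\upshape GRH}, and let $a,b$ run over the reduced classes.
\begin{enumerate}
\item For $\delta>0$ and $X\ge\max(2,q^{1+\delta})$ we have
\[
\int_X^{3qX}\Big(\max_{a,b}E(x;q,a,b)^2+\frac1{\ph(q)}\sum_{a,b}E(x;q,a,b)^2\Big)\frac{dx}{x^4}
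\ll_\delta\frac{\LL^2}{\ph(q)^2}.
\]
\item Let $q\to\infty$, and let $\lambda=\lambda(q)\to\infty$ with $\log\lambda=o(\log q)$. Then
\[
\limsup_{X\to\infty}\int_X^{\lambda X}\max_{a,b}E(x;q,a,b)^2\,\frac{dx}{x^4}\sim\frac43\,\frac{(\log q)^2}{\ph(q)^2}.
\]
\end{enumerate}
\end{thm}

The interval in (1) has logarithmic length $\LL$. On average over any such interval, the bound $x^{3/2}\LL/\ph(q)$ thus improves to $x^{3/2}\LL^{1/2}/\ph(q)$ for all pairs at once. For a typical pair it improves to $x^{3/2}\LL^{1/2}/\ph(q)^{3/2}$.

\begin{rem}\label{short}
We do not determine the order of $M(q,a,b)$ for every pair. If the non-negative ordinates of the zeros are linearly independent over $\mathbb Q$, then Kronecker's theorem and Lemma \ref{equi} below give $M(q,a,b)\asymp\LL/\ph(q)$ in all cases, with the constant $\kappa$ when $a=b$. We show in Section \ref{DZC} that this order, even for a positive proportion of pairs, would imply that a positive proportion of the zeros of bounded height are distinct.
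\end{rem}

Section \ref{prelim} collects estimates for sums over zeros. In Section \ref{upper} we prove Theorems \ref{main} (1) and \ref{few}. In place of the circle method we use the positivity of $\Lambda$, through a variant of a convolution inequality of Mattner \cite{Mat} from probability theory.

The remaining theorems are proved in Sections \ref{lemmas} and \ref{proofs}. There almost periodicity carries the behaviour of the explicit formula at small arguments out to infinity. This device goes back to Littlewood, and Kaczorowski \cite{Kac} used it for progressions. Large values of prime sums modulo a growing $q$, without linear independence, were obtained by Fiorilli and Martin \cite{FM} and by de la Bret\`eche and Fiorilli \cite{BF}.

\section{Some preliminaries}\label{prelim}

From now on $\ph=\ph(q)$, $s=\sigma+it$, $\tau=|t|+2$ and $y_+=\max(y,0)$. A character $\chi\ (\md q)$ is induced by the primitive character $\chi^*\ (\md q^*)$. We put $\delta_0(\chi)=1$ if $\chi$ is principal and $\delta_0(\chi)=0$ otherwise. Sums over $\rho=\beta+i\gamma$ run over the non-trivial zeros of $L(s,\chi)$ with multiplicity. By \cite[Theorem 10.17]{MV},
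\begin{equation}\label{count}
\#\{\rho:|\gamma-t|\le1\}\ll\log q\tau\ll\LL\log\tau .
\end{equation}
Splitting the sums at $p=\LL$ gives
\begin{equation}\label{ram}
\sum_{p\mid q}\frac{\log p}{p-1}\ll\log\LL,\qquad\sum_{p\mid q}\frac{\log p}{\sqrt p-1}\ll\LL^{1/2}.
\end{equation}

For non-integral $u>2$, the explicit formula \cite[Theorems 12.5 and 12.10]{MV} reads
\begin{equation}\label{explicit}
\psi(u,\chi^*)=\delta_0(\chi)(u+\log u)-\sum_\rho\frac{u^\rho}{\rho}
-\frac{\log(u-1)+\chi(-1)\log(u+1)}2+C(\chi^*),
\end{equation}
where $C(\chi^*)$ is a constant. The partial sums over $|\gamma|\le T$ converge boundedly on bounded intervals. Put $W(u,\chi)=\psi(u,\chi)-\delta_0(\chi)u$. As $\psi(u,\chi)-\psi(u,\chi^*)\ll\LL\log u$, we have
\[
W(u,\chi)=-\sum_\rho \frac{u^\rho}{\rho}+C(\chi^*)+O(\LL\log u).
\]
We determine $C(\chi^*)$ by integrating this over $[2,3]$. There the zeros with $|\gamma|>1$ contribute $O(\LL)$ by \eqref{count}. Hence
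\begin{equation}\label{W}
W(u,\chi)=-\sum_\rho\frac{u^\rho}\rho+\sum_{|\gamma|\le1}\int_2^3\frac{v^\rho}\rho\,dv+O(\LL\log u).
\end{equation}
By orthogonality,
\[
V(u):=\sum_{\substack{a\,(\md q)\\(a,q)=1}}\Big(\psi(u;q,a)-\frac u\ph\Big)^2=\frac1\ph\sum_\chi|W(u,\chi)|^2 .
\]
Our first lemma is Cram\'er's mean value theorem \cite{Cra}, made uniform in $q$.

\begin{lem}\label{cramer}
For $U\ge2$ we have $\int_0^UV(u)\,du\ll U^{1+2B_q}\LL^2$.
\end{lem}

\begin{proof}
For $u\ge2$ and $2\le v\le3$ we have $(u^\rho-v^\rho)/\rho=\int_v^uw^{\rho-1}dw\ll u^{B_q}$. So \eqref{W} and \eqref{count} give
\[
W(u,\chi)=-\sum_{|\gamma|>1}\frac{u^\rho}\rho+O(u^{B_q}\LL).
\]
On $[U,2U]$ we substitute $u=Ue^y$ and insert the weight $(1-|y|)_+$, which is $\gg1$ for $0\le y\le\log2$. Since
\[
\int_{-1}^1(1-|y|)e^{(\rho+\overline{\rho'})y}\,dy\ll\frac1{1+(\gamma-\gamma')^2},
\]
we obtain
\[
\int_U^{2U}\Big|\sum_{|\gamma|>1}\frac{u^\rho}\rho\Big|^2du
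\ll U^{1+2B_q}\sum_{|\gamma|,|\gamma'|>1}\frac{1}{|\gamma\gamma'|(1+(\gamma-\gamma')^2)}
\ll U^{1+2B_q}\LL^2 .
\]
The last step uses $2|\gamma\gamma'|^{-1}\le\gamma^{-2}+\gamma'^{-2}$ and \eqref{count}. Now sum over dyadic intervals and average over $\chi$. The range $u\le2$ contributes $O(1)$.
\end{proof}

\begin{lem}\label{equi}
Assume {\upshape GRH}. Let $h$ be holomorphic in $0<\sigma<1$, with $|h(s)|\le H\tau^{-2}$ for $1/4\le\sigma\le3/4$. Then
\[
\sum_\chi\Big|\sum_\rho h(\rho)-\frac{\LL}{2\pi}\int_{-\infty}^\infty h(\tfrac12+it)\,dt\Big|\ll H\ph\LL^{1/2}.
\]
\end{lem}

\begin{proof}
Let $\xi(s,\chi^*)$ be the entire completed $L$-function. By the residue theorem,
\[
\sum_\rho h(\rho)=\frac1{2\pi i}\Big(\int_{(3/4)}-\int_{(1/4)}\Big)h(s)\frac{\xi'}{\xi}(s,\chi^*)\,ds .
\]
On GRH we have $(L'/L)(\frac34+it,\chi^*)\ll(\log q\tau)^{1/2}$ by \cite[Theorem 5.17]{IK}. With Stirling's formula and the functional equation this gives
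\[
\frac{\xi'}\xi(\tfrac12\pm\tfrac14+it,\chi^*)=\pm\tfrac12\log q^*+O(\LL^{1/2}\log\tau).
\]
Moving the two main terms to the line $\sigma=1/2$, we find
\[
\sum_\rho h(\rho)=\frac{\log q^*}{2\pi}\int_{-\infty}^\infty h(\tfrac12+it)\,dt+O(H\LL^{1/2}).
\]
For $d\mid q$, exactly $\ph(q/d)$ characters have $d\mid q/q^*$. Therefore
\[
\sum_\chi\log\frac q{q^*}=\sum_{d\mid q}\Lambda(d)\ph(q/d)=\ph\sum_{p\mid q}\frac{\log p}{p-1},
\]
and by \eqref{ram} we may replace $\log q^*$ by $\LL$.
\end{proof}

The next lemma rests on Selberg's observation \cite{Sel} that, on average over $\chi$, zeros can be counted in intervals as short as $1/\LL$. Logarithmic means of the variance of primes in progressions were studied by Hooley \cite{Hoo}. We need a version for intervals in any position, with a sharp constant.

\begin{lem}\label{fejer}
Assume {\upshape GRH}. Let $c(t)$ be either $(\frac12+it)^{-1}$ or $(\frac12+it)^{-1}(\frac32+it)^{-1}$. Let $X,T>0$ and $1\le A\le\LL$, and put $\theta=A^{-1/4}+A/\LL$. Then
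\[
\frac1\ph\sum_\chi\int_{-A}^A\Big(1-\frac{|y|}A\Big)^2\Big|\sum_{|\gamma|\le T}c(\gamma)(Xe^y)^{i\gamma}\Big|^2dy
\le\LL^2\Big(\frac1{2\pi}\int_{-\infty}^\infty|c(t)|^2dt+O(\theta)\Big).
\]
\end{lem}

\begin{proof}
Let $k(v)=\int_{-A}^A(1-|y|/A)e^{ivy}dy$, so that $0\le k(v)\le\min(A,4/(Av^2))$. Put $Z_\chi(t)=\sum_\rho k(t-\gamma)$. For the principal character, \eqref{count} gives $Z_\chi(t)\ll A\log\tau$. For the others, Weil's explicit formula \cite[Theorem 12.13]{MV} gives
\begin{multline*}
Z_\chi(t)=\log\frac{q^*}\pi+\frac1{2\pi}\int_{-\infty}^\infty k(t-v)\,\Re\frac{\Gamma'}\Gamma\Big(\frac{2-\chi(-1)}4+\frac{iv}2\Big)dv\\
-2\Re\sum_{n\le e^A}\frac{\Lambda(n)\chi^*(n)}{n^{1/2+it}}\Big(1-\frac{\log n}A\Big).
\end{multline*}
The integral is $O(\log\tau)$. Replacing $\chi^*$ by $\chi$ costs $O(\LL^{1/2})$ by \eqref{ram}. Since $e^A\le3q$, orthogonality shows that the resulting sum over $n$ has mean square $\ll\sum_{n\le e^A}\Lambda(n)^2/n\ll A^2$ over $\chi$. As $Z_\chi\ge0$ and $\LL^{-1/2}\le\theta$, Minkowski's inequality yields
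\begin{equation}\label{Z}
\Big(\frac1\ph\sum_\chi Z_\chi(t)^2\Big)^{1/2}\le\LL\big(1+O(\theta\log\tau)\big).
\end{equation}

By Plancherel's theorem, the integral over $y$ in the lemma is at most
\[
\frac1{2\pi}\int_{-\infty}^\infty N_\chi(t)^2dt,\qquad N_\chi(t)=\sum_\rho|c(\gamma)|\,k(t-\gamma).
\]
If $|t-\gamma|\le A^{-1/4}$, then $|c(\gamma)|\le(1+O(A^{-1/4}))|c(t)|$. Otherwise $k(t-\gamma)\ll A^{-1/2}(1+(t-\gamma)^2)^{-1}$. Using \eqref{count} and $c(t)\ll\tau^{-1}$, we get
\[
N_\chi(t)\le(1+O(\theta))|c(t)|Z_\chi(t)+O(\theta\LL\tau^{-1}\log\tau).
\]
By \eqref{Z}, the root mean square of $N_\chi(t)$ over $\chi$ is at most $\LL(|c(t)|+O(\theta\tau^{-1}\log\tau))$. We square this and integrate, noting that $\theta\le2$.
\end{proof}

\section{An inequality for $S(x;q,a,b)$}\label{upper}

Mattner \cite{Mat} bounded the uniform distance between a convolution of two probability laws and a convolution of two Lipschitz laws in terms of the $L^1$ distances between the corresponding distribution functions. We need the following version for infinite measures, which we prove directly.

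\begin{prop}\label{conv}
Let $\mu_1,\mu_2$ be non-negative measures on $(0,\infty)$ such that $\psi_j(u)=\mu_j((0,u])$ is finite for all $u$. For $x>0$ put
\[
S=(\mu_1\times\mu_2)\{(u,v):u+v\le x\},\qquad D_j=\frac1x\int_0^{2x}|\psi_j(u)-u|\,du .
\]
Then $|S-x^2/2|\le5x(D_1+D_2)+D_1D_2$.
\end{prop}

\begin{proof}
By monotonicity, $\psi_j(x)\le x^{-1}\int_x^{2x}\psi_j(u)\,du\le\frac32x+D_j$. Since $0\le S\le\psi_1(x)\psi_2(x)$, it follows that
\[
|S-x^2/2|\le\tfrac74x^2+\tfrac32x(D_1+D_2)+D_1D_2 .
\]
This suffices if $D_1+D_2\ge x/2$.

Otherwise $\psi_j(x)\le2x$ for $j=1,2$. Replace $\psi_j(u)$ by $\min(\psi_j(u),2x)$ for $u<2x$, and by $2x$ for $u\ge2x$. This leaves $S$ unchanged and does not increase $D_j$. For $0<y\le2x$ let $Q_j(y)=\inf\{u:\psi_j(u)\ge y\}$, so that $Q_j(y)\le u$ if and only if $y\le\psi_j(u)$. Then $Q_j$ carries Lebesgue measure on $(0,2x]$ to $\mu_j$. With $e_j(y)=|Q_j(y)-y|$, Fubini's theorem gives
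\[
\int_0^{2x}e_j(y)\,dy=\int_0^{2x}\!\!\int_0^{2x}\big|\mathbf 1_{y\le\psi_j(u)}-\mathbf 1_{y\le u}\big|\,du\,dy\le xD_j .
\]

Now $S$ and $x^2/2$ are the areas of the subsets of $(0,2x]^2$ defined by $Q_1(y)+Q_2(z)\le x$ and by $y+z\le x$ respectively. A point lying in just one of these sets satisfies $|y+z-x|\le e_1(y)+e_2(z)$, and hence
\[
|y+z-x|\le2e_1(y)\quad\text{or}\quad|y+z-x|\le2e_2(z).
\]
For fixed $y$, the first condition confines $z$ to an interval of length $4e_1(y)$. It therefore defines a set of area at most $4xD_1$. Likewise the second defines a set of area at most $4xD_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{few}]
We apply Proposition \ref{conv} with $\psi_1(u)=\ph\,\psi(u;q,a)$ and $\psi_2(u)=\ph\,\psi(u;q,b)$. Writing
\[
D(x,a)=\frac1x\int_0^{2x}\Big|\psi(u;q,a)-\frac u\ph\Big|\,du,
\]
we obtain
\begin{equation}\label{key}
|E(x;q,a,b)|\le\frac{5x}\ph\big(D(x,a)+D(x,b)\big)+D(x,a)D(x,b).
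\end{equation}
By the Cauchy--Schwarz inequality and Lemma \ref{cramer},
\begin{equation}\label{Sigma}
\Sigma(x):=\sum_aD(x,a)^2\le\frac2x\int_0^{2x}V(u)\,du\ll x^{2B_q}\LL^2 .
\end{equation}
Fewer than $K$ classes have $D(x,a)^2>\Sigma(x)/K$, and the first assertion follows.

Now let $x\ge q^{1+\delta}$, so that $x/q\ge x^\eta$ with $\eta=\delta/(1+\delta)$. We claim that $\psi(2x;q,a)\ll_\delta x/\ph$. For the primes this is the Brun--Titchmarsh inequality. The powers $p^k$ with $k>2/\eta$ contribute at most $(2x)^{\eta/2}\log2x$. For $2\le k\le2/\eta$, the congruence $n^k\equiv a\ (\md q)$ has at most $2k^{\omega(q)}\ll_\delta x^{\eta/4}$ solutions, so these powers contribute $\ll_\delta x^{\eta/4}(1+x^{1/2}/q)\log2x$. This proves the claim.

Hence $D(x,a)\ll_\delta x/\ph$, and \eqref{key} becomes
\begin{equation}\label{linear}
E(x;q,a,b)\ll_\delta\frac x\ph\big(D(x,a)+D(x,b)\big).
\end{equation}
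Together with \eqref{Sigma} this gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
If $x\ge q^{3/2}$, take $K=1$ and $\delta=1/2$ in Theorem \ref{few}. If $x<q^{3/2}$, the trivial bound $\psi(x;q,a)\le(1+x/q)\log x$ gives
\[
E(x;q,a,b)\ll(\log x)^2+\frac{x^2(\log x)^2}{\ph^2}\ll(\log x)^2+\frac{x^{3/2}}{\ph},
\]
because $q^{3/4}\LL^2\ll\ph$.
\end{proof}

\section{Lemmas for the proof of Theorem \ref{omega}}\label{lemmas}

Throughout this section we assume GRH. For $u>0$ define
\[
f(u)=f(u;a,b)=-\sum_\chi\big(\overline{\chi}(a)+\overline{\chi}(b)\big)\sum_\rho\frac{u^{i\gamma}}{\rho(\rho+1)},
\qquad g(u)=u^{3/2}f(u).
\]
The series converges absolutely and $f$ is real. With $B_q=1/2$, the formula of \cite[Theorem 2]{BHMS} states that $E(x;q,a,b)=\ph^{-2}g(x)+O(x(\log qx)^5)$. So for fixed $q$,
\begin{equation}\label{Ef}
\ph^2x^{-3/2}E(x;q,a,b)=f(x)+o(1)\qquad(x\to\infty).
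\end{equation}
Dirichlet's approximation theorem provides a sequence $X_j\to\infty$, depending only on $q$, such that $X_j^{i\gamma}\to1$ for every ordinate $\gamma$. By absolute convergence,
\begin{equation}\label{recur}
f(X_ju)\to f(u)\quad\text{uniformly for }u>0 .
\end{equation}
In particular
\begin{equation}\label{Msup}
\ph^2M(q,a,b)=\sup_{u>0}|f(u)| .
\end{equation}
We may therefore look for large values of $f$ at small $u$, where the primes in a class are sparse. We detect them through second differences of $g$.

\begin{lem}\label{second}
For $h>0$ and $y-h\ge2\ph+1$ we have
\[
g(y+h)-2g(y)+g(y-h)=\sum_nw(n)(h-|n-y|)_+-\vartheta h^2
\]
with some $1\le\vartheta\le3$. The weights $w(n)$ are non-negative and supported on prime powers. For $n=p^k$ they satisfy
\[
w(n)=\ph\,(\mathbf 1_{n\equiv a}+\mathbf 1_{n\equiv b})\log p\quad\text{if }p\nmid q,\qquad
w(n)\le\frac{2\ph\log p}{p-1}\quad\text{if }p\mid q,
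\]
the congruences being modulo $q$. Moreover, $f$ is not constant.
\end{lem}

\begin{proof}
Let $\nu_\pm$ count how many of $a,b$ are $\equiv\pm1\ (\md q)$. By \eqref{explicit} and orthogonality, the distributional second derivative of $g$ on $(2,\infty)$ consists of the point masses
\[
w(n)=\Lambda(n)\sum_\chi\big(\overline\chi(a)+\overline\chi(b)\big)\chi^*(n)
\]
and the density
\[
-2-\frac2u+\frac\ph2\Big(\frac{\nu_+}{u-1}+\frac{\nu_-}{u+1}\Big).
\]
This density lies in $[-3,-1]$ for $u\ge2\ph+1$. Integrating against $(h-|u-y|)_+$ gives the formula.

For $p\nmid q$ the value of $w(p^k)$ follows from orthogonality. If $p\mid q$, let $q'$ be the largest divisor of $q$ prime to $p$. Only characters with $q^*\mid q'$ contribute to $w(p^k)$, so $w(p^k)$ is $0$, $1$ or $2$ times $\ph(q')\log p$. Also $\ph(q')\le\ph/(p-1)$.

Finally, at a large prime $y\equiv a\ (\md q)$ the second difference is at least $h$ for small $h$. It would be $O(h^2)$ as $h\to0$ if $f$ were constant.
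\end{proof}

\begin{lem}\label{sparse}
There is an absolute constant $C_1$ with the following property. Let $q$ be sufficiently large, $P\ge\LL^{1/2}$ and $Y=C_1\ph\log P$. Suppose that each of the classes $a$ and $b$ contains at most two numbers $p^k\in(Y,2Y)$ with $p\le P$. Then
\[
M(q,a,b)\gg\ph^{-3/2}(\log P)^{1/2}.
\]
\end{lem}

\begin{proof}
If $y+h\le3Y$, the second difference in Lemma \ref{second} is $\ll Y^{3/2}\sup|f|$. By \eqref{Msup} it is enough to find one of absolute value $\gg Y^2$. We may assume that $C_1\ge1$ and $Y/2\ge2\ph+1$.

Suppose first that one of the two classes contains some $n=p^k\in(Y,2Y)$ with $p>P$. Take $y=n$ and $h=Y/(6C_1)$. Then $w(n)\ge\ph\log P=6h$, so the second difference is at least $6h^2-3h^2\gg Y^2$.

Suppose now that there is no such $n$. Each prime has at most one power in $(Y,2Y)$, so the hypothesis and \eqref{ram} give
\[
\sum_{Y<n<2Y}w(n)\le4\ph\log P+2\ph\sum_{p\mid q}\frac{\log p}{p-1}\le\frac Y4,
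\]
provided that $C_1$ is large enough. With $y=3Y/2$ and $h=Y/2$, the second difference is at most $hY/4-h^2=-Y^2/8$.
\end{proof}

To treat every class we must rule out clusters of powers of small primes. We use the theorem of Stewart and Yu \cite[Theorem 1]{SY}: if $z_1+z_2=z_3$ in coprime positive integers and $R$ is the product of the primes dividing $z_1z_2z_3$, then $\log z_3\ll R^{1/3}(\log R)^3$.

\begin{lem}\label{abc}
If $q$ is sufficiently large and $P=\LL^{1/2}$, then the hypothesis of Lemma \ref{sparse} holds for all reduced classes.
\end{lem}

\begin{proof}
Suppose that $n_1<n_2<n_3$ lie in $(Y,2Y)$, are congruent modulo $q$, and are powers of primes not exceeding $P$. These primes are distinct. The positive integers $k=(n_2-n_1)/q$ and $l=(n_3-n_2)/q$ satisfy $k+l\le Y/q\ll\log\LL$ and
\[
ln_1+kn_3=(k+l)n_2 .
\]
The greatest common divisor of the three terms divides $kl$, since $(n_1,n_3)=1$. Dividing by it, we obtain a coprime triple with $z_3\ge q/(kl)$ and $R\le kl(k+l)P^3$. The theorem of Stewart and Yu now gives $\LL\ll\LL^{1/2}(\log\LL)^4$, which is false for large $q$.
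\end{proof}

\section{Proofs of Theorems \ref{main} (2), \ref{omega} and \ref{window}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{omega}]
For $u\ge1$ we apply Lemma \ref{equi} to $h(s)=u^{s-1/2}/(s(s+1))$. Here $H\ll u^{1/4}$ and $\frac1{2\pi}\int h(\frac12+it)\,dt=(u-1)u^{-3/2}$. Since $\sum_\chi(\overline\chi(a)+\overline\chi(b))=\nu\ph$, we find
\begin{equation}\label{profile}
f(u)=-\nu\ph\LL\,\frac{u-1}{u^{3/2}}+O(u^{1/4}\ph\LL^{1/2}).
\end{equation}
The lower bound in (1) follows from \eqref{Msup} with $u=3$.

For the upper bound take $h(s)=(s(1-s)(1+s)(2-s))^{-1/2}$. This is holomorphic in $0<\sigma<1$ and equals $|s(s+1)|^{-1}$ on the critical line. Lemma \ref{equi} gives
\[
\sup|f|\le2\sum_\chi\sum_\rho h(\rho)=\kappa\ph\LL+O(\ph\LL^{1/2}).
\]

We turn to (2). By Lemma \ref{second} and \eqref{Msup} we always have $M(q,a,b)>0$, so any finite set of moduli may be ignored. The first assertion then follows from Lemmas \ref{sparse} and \ref{abc}. For the second, take $P=q^\varepsilon$ in Lemma \ref{sparse} and discard the classes containing some $p^k\in(Y,2Y)$ with $p\le P$. There are at most $P$ of them.
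\end{proof}

\begin{rem}
The sequence $X_j$ does not depend on $b$. So \eqref{recur} and \eqref{profile}, applied to the pairs $(1,b)$ at $x=3X_j$, show that \eqref{pairs} is also best possible on GRH.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main} (2)]
We may suppose that $M(q,1,1)<\infty$. This implies GRH, by a real variable form of the square root argument of \cite{BR} and \cite[Section 8]{BHMS}. Indeed, for $0<z\le1$ the positive function $\Phi(z)=\sum_{n\equiv1\,(\md q)}\Lambda(n)e^{-nz}$ satisfies
\[
\Phi(z)^2=z\int_0^\infty S(x;q,1,1)e^{-xz}dx=(\ph z)^{-2}+O_q(z^{-3/2}).
\]
Hence $\Phi(z)=(\ph z)^{-1}+O_q(z^{-1/2})$. Its Mellin transform $-\ph^{-1}\Gamma(s)\sum_\chi(L'/L)(s,\chi)$ is then holomorphic for $\sigma>1/2$, $s\ne1$. So $\prod_\chi L(s,\chi)$ has no zero there.

Now Theorem \ref{omega} (1) gives the result for large $q$, and Theorem \ref{omega} (2) gives it for bounded $q$. The last assertion of Theorem \ref{main} follows since $(\log x)^2\ll x^{3/2}/\ph$ for $x\ge2q$.
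\end{proof}

\begin{proof}[Proof of Theorem \ref{window}]
On GRH, \eqref{W} becomes $W(u,\chi)=-\sum_\rho u^\rho/\rho+O(\LL\log u)$. We claim that
\begin{equation}\label{Vwindow}
\int_U^{3qU}V(u)\frac{du}{u^2}\ll\LL^2\qquad(U>0).
\end{equation}
The range $u<2$, where $V(u)=u^2/\ph$, contributes $O(1)$. The term $O(\LL\log u)$ contributes $O(\LL^2)$. For the sum over zeros we use Lemma \ref{fejer} with the first choice of $c$, with $A=\LL$ and $X=U\sqrt{3q}$, and let $T\to\infty$. The weight in that lemma is at least $1/4$ on our interval, and \eqref{Vwindow} follows.

Substituting $u=vx$ in \eqref{Sigma}, we deduce that
\[
\int_X^{3qX}\Sigma(x)\frac{dx}{x^2}\le2\int_0^2v\int_{vX}^{3qvX}V(u)\frac{du}{u^2}\,dv\ll\LL^2 .
\]
By \eqref{linear}, both $\max_{a,b}E^2$ and $\ph^{-1}\sum_{a,b}E^2$ are $\ll_\delta x^2\ph^{-2}\Sigma(x)$. This proves (1).

By \eqref{Ef}, part (2) amounts to the assertion that
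\[
I:=\limsup_{X\to\infty}\int_X^{\lambda X}\max_{a,b}f(x;a,b)^2\,\frac{dx}x\sim\frac43\ph^2\LL^2 .
\]
With the second choice of $c$ we have $\frac1{2\pi}\int|c(t)|^2dt=\frac13$, and the Cauchy--Schwarz inequality gives
\[
\max_{a,b}f(x;a,b)^2\le4\ph\sum_\chi\Big|\sum_\rho c(\gamma)x^{i\gamma}\Big|^2 .
\]
Apply Lemma \ref{fejer} with $A=(\LL\log\lambda)^{1/2}$ and $T\to\infty$. Then $\theta\to0$, and the weight is $1+o(1)$ for $0\le y\le\log\lambda$. Hence $I\le(\frac43+o(1))\ph^2\LL^2$.

In the other direction, fix $\lambda_0>1$. For large $q$, \eqref{recur} and \eqref{profile} give
\begin{align*}
I\ge\int_1^{\lambda_0}f(u;1,1)^2\,\frac{du}u
&=(4+o(1))\ph^2\LL^2\int_1^{\lambda_0}\frac{(u-1)^2}{u^4}\,du\\
&=\Big(\frac43+o(1)\Big)\Big(1-\frac1{\lambda_0}\Big)^3\ph^2\LL^2 .
\end{align*}
As $\lambda_0$ is arbitrary, the proof is complete.
\end{proof}

\section{The connection between $M(q,a,b)$ and DZC}\label{DZC}

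It remains to justify the last sentence of Remark \ref{short}. Let $N^*_q(T)$ be the number of non-trivial zeros of $\prod_\chi L(s,\chi)$ with $|\gamma|\le T$, counted \emph{without} multiplicity.

\begin{prop}\label{distinct}
Assume {\upshape GRH}. For $T\ge2$ we have
\[
\frac1{\ph^2}\sum_{a,b}\Big(\frac{\ph\,M(q,a,b)}{\LL}\Big)^2\ll\frac{N_q^*(T)}{\ph\LL}+\Big(\frac{\log T}T\Big)^2 .
\]
\end{prop}

\begin{proof}
Collecting equal ordinates, write $f(u;a,b)=\sum_\gamma\alpha_{a,b}(\gamma)u^{i\gamma}$. By \eqref{Msup}, \eqref{count} and the Cauchy--Schwarz inequality,
\[
\ph^4M(q,a,b)^2\ll N_q^*(T)\sum_\gamma|\alpha_{a,b}(\gamma)|^2+\Big(\frac{\ph\LL\log T}T\Big)^2 .
\]
By Parseval's identity, the sum over $\gamma$ equals $\lim_{Y\to\infty}Y^{-1}\int_0^Yf(e^y;a,b)^2dy$. Now use \eqref{Ef} and apply Theorem \ref{window} (1) to consecutive intervals. This shows that the average of this limit over $a,b$ is $\ll\ph\LL$, and the proposition follows.
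\end{proof}

Suppose that $M(q,a,b)\ge\delta\LL/\ph$ for at least $\delta\ph^2$ pairs. Taking $T=T(\delta)$ large, we obtain $N_q^*(T)\gg_\delta\ph\LL$. By \eqref{count}, this is a positive proportion of all the zeros up to height $T$ counted with multiplicity. Extending Theorem \ref{main} (2) to all pairs would therefore prove a positive proportion form of DZC at bounded height, which to our knowledge is open.

\end{document}
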